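\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RF}{\mathbf{RF}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\PV}{\mathrm{PV}}

\title{Present-Value LATEs with a Static Instrument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

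\begin{abstract}
A time-invariant instrumental variable (IV) often changes when an irreversible treatment starts, and not only whether it does. The usual recursive corrections for this problem restrict effect heterogeneity across compliance groups. We give each observation its own path of effects, indexed by treatment length, and determine which features of these paths obey a local average treatment effect (LATE) theorem. Present values do: under monotonicity, the discounted reduced form over the discounted first stage is a convex average of individual present values. Our main result is the converse. Under dynamic compliance, a continuous summary of the path obeys a LATE theorem only if it is a monotone function of an exponentially discounted present value, counting the impact and long-run effects as endpoints. This covers every estimand, linear or not, and holds with infinitely many periods, known compliance shares, and multivalued instruments. We also derive the sharp identified set for dynamic LATEs, which is bounded even when outcomes are not.
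\end{abstract}

\newpage
\section{Introduction}

Many instruments are assigned once, while the treatment they encourage can start at any later date. Losers of a training lottery may enroll the next year. Women whose first in-vitro fertilization attempt fails often have a child later \citep{lpr}. Patients in the control arm of a trial cross over to surgery \citep{ischemia}. \citet{ft} show that per-period IV estimands then put negative weight on the effects of late starters. They recover dynamic LATEs recursively by assuming that late starters have the same effects as first-period compliers. This restricts selection on gains, which is what the LATE theorem of \citet{ia} was designed to avoid. What is left of that theorem without such a restriction?

We answer this question when each observation has its own effect path $\delta_i=(\delta_i(0),\delta_i(1),\dots)$, indexed by treatment length. The path does not depend on when treatment starts, but it may be related in any way to compliance and to untreated outcomes. Let $RF_t$ and $FS_t$ be the period-$t$ reduced form and first stage. Under monotonicity, for every discount factor $\beta\in(0,1)$,
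\[
\frac{\sum_t\beta^{t}RF_t}{\sum_t\beta^{t}FS_t}
\quad\text{is a convex average of}\quad
(1-\beta)\sum_\tau\beta^\tau\delta_i(\tau).
\]
The endpoints $\beta=0$ and $\beta=1$ correspond to the impact effect and the long-run effect.

Our main result, Proposition \ref{main}, is that this list is complete. Say that a summary of the path obeys a LATE theorem if some function of the distribution of the data always lies between the smallest and largest individual values of the summary. Suppose that some compliers would start one period late without the offer, that others would never start, and that the compliance groups are connected in a sense defined below. Then every continuous summary that obeys a LATE theorem is a monotone function of a present value. This excludes the effect at any fixed positive horizon, averages over finite windows, peak effects, and measures of fade-out. Negative weights at a fixed horizon therefore cannot be repaired by finding a better estimand.

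The result follows from a characterization that holds for every distribution of finitely many compliance groups (Proposition \ref{general}), and it extends to multivalued instruments. We also show that the recursive estimand, although unreliable at a fixed horizon, remains correct in present value when the instrument acts only on first-period take-up. Finally, we obtain the sharp identified set for the dynamic LATEs.

Three strands of literature are relevant. The first identifies horizon-specific effects by recursion or by a stacked IV regression \citep{robins,cfr,bhl,ft,ischemia}. These methods equate average effects across groups that start treatment at different dates. \citet{hs} study weaker conditions in dynamic regression discontinuity designs. Without homogeneity, \citet{ai} and \citet[Theorem 1]{ischemia} identify averages of contrasts between exposures, but the contrast differs across compliance groups. We ask when the \emph{same} feature of the path can be averaged over observations.

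The second strand uses cumulated or discounted ratios, as fiscal multipliers \citep{mu,rz}, cost-benefit ratios \citep{dcdh}, or marginal policy effects \citep{gw}. The ratio itself is thus familiar. Our positive result is also elementary: after discounting, it is the average causal response formula of \citet{ai} for a scalar treatment. The contribution is the converse. It has an analogue in the derivation of exponential discounting from stationary preferences by \citet{koopmans}, although here identification forces the discounting.

The third strand gives necessary conditions for causal interpretations of IV. \citet{blandhol} and \citet{bs} study two-stage least squares. \citet{nps}, \citet{goff}, and \citet{kaji} study point identification of latent moments and of subgroup average effects. We fix neither the estimand, nor the subgroup, nor a linear form for the summary. Their form is derived.

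Section \ref{sec:two} introduces the model and illustrates the results with two periods. Section \ref{sec:T} treats an arbitrary horizon, covering decompositions (Section \ref{sec:dec}), point identification (Section \ref{sec:point}), and partial identification (Section \ref{sec:partial}). Section \ref{sec:conc} concludes. Appendix \ref{app:proofs} contains the proofs and Appendix \ref{app:multi} considers multivalued instruments.

\section{Two-period setting}\label{sec:two}

The notation and assumptions in this section apply to any number of periods $T$. The results take $T=2$.

Treatment is binary and irreversible. Let $S_i(z)$ be the period in which observation $i$ starts treatment when the binary instrument $Z_i$ equals $z$, with $S_i(z)=\infty$ if it is untreated throughout. Its latent group is $G_i\coloneqq(S_i(1),S_i(0))$, and $p_g\coloneqq\Pb(G_i=g)$. The first-period compliers are $C_1\coloneqq\{S_i(1)=1<S_i(0)\}$. Let $Y_{i,t}(s)$ be the outcome at $t$ if treatment starts at $s$. Each observation also has a latent effect path $\delta_i=(\delta_i(\tau))_{0\le\tau<T}$.

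\begin{assumption}[Valid Instrument]\label{valid}
The following hold:
\begin{enumerate}
\item We observe $Z_i$, $S_i=S_i(Z_i)$, and $Y_{i,t}=Y_{i,t}(S_i)$ for each $t$, and $0<\Pb(Z_i=1)<1$.
\item Potential outcomes are integrable, and $Y_{i,t}(s)=Y_{i,t}(\infty)$ for $t<s$.
\item $G_i$, $\delta_i$, and the potential outcomes are jointly independent of $Z_i$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Stationary Effects]\label{stat}
For all $s\le t$,
\[
\E[Y_{i,t}(s)-Y_{i,t}(\infty)\mid G_i,\delta_i]=\delta_i(t-s).
\]
\end{assumption}

Both assumptions are maintained throughout. Taking $\delta_i$ to be a function of $G_i$ shows that Assumption \ref{stat} only requires average effects within each latent group to be invariant to the starting date. Our counterexamples satisfy the stronger condition $Y_{i,t}(s)-Y_{i,t}(\infty)=\delta_i(t-s)$, which we call \emph{exact stationarity}. Assumption \ref{stat} is not nested with the homogeneity assumption of \citet{ft}. Theirs compares different groups at different dates, while ours never compares different groups.

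Two conditions on compliance are imposed only where stated. \emph{Monotonicity} means $S_i(1)\le S_i(0)$. \emph{Immediate compliance}, the IMCO condition of \citet{ischemia}, means $S_i(1)\in\{1,S_i(0)\}$. It holds, for example, when $Z_i=1$ guarantees treatment in the first period.

Write $\Delta^\tau(\cdot)\coloneqq\E[\delta_i(\tau)\mid\cdot\,]$, so that $\Delta^\tau(C_1)$ is the dynamic LATE at horizon $\tau$. With $D_{i,t}\coloneqq1\{S_i\le t\}$, let
\[
RF_t\coloneqq\E[Y_{i,t}|Z_i=1]-\E[Y_{i,t}|Z_i=0],\qquad
FS_t\coloneqq\E[D_{i,t}|Z_i=1]-\E[D_{i,t}|Z_i=0].
\]

\subsection{Decomposition of cumulated estimands}

With two periods and monotonicity, the instrument moves the groups $(1,2)$, $(1,\infty)$, and $(2,\infty)$. The first is the source of negative weights, since its impact effect enters $RF_2$ with coefficient $-p_{1,2}$. Under Assumption \ref{stat}, the same effect enters $RF_1$ with coefficient $+p_{1,2}$, so it cancels in the sum.

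\begin{proposition}
Under monotonicity,
\[
RF_1+RF_2=\Pb(C_1)\Delta^1(C_1)+p_{1,\infty}\Delta^0(1,\infty)+p_{2,\infty}\Delta^0(2,\infty),
\]
and the coefficients add up to $FS_1+FS_2$.
\end{proposition}
\begin{proof}
This is Proposition \ref{decomp}(ii) with $a_1=a_2=1$.
\end{proof}

The weights are now nonnegative, but different groups contribute different mixes of horizons. The result is not yet an average of a single feature of $\delta_i$.

\subsection{Point identification of average effects}

Under monotonicity, $RF_1/FS_1$ averages $\delta_i(0)$. The next example shows that nothing plays this role for $\delta_i(1)$.

\begin{proposition}\label{example}
Let $p_{1,2}=p_{1,\infty}=1/2$. There are two populations with the same distribution of $(Z_i,S_i,Y_{i,1},Y_{i,2})$ such that $\delta_i(1)=1$ for everyone in the first and $\delta_i(1)=-1$ for everyone in the second.
\end{proposition}
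\begin{proof}
Impose exact stationarity and define the first population by
\[
\begin{array}{c|cccc}
G_i&\delta_i&Y_i(\infty)&Y_i\text{ if }Z_i=0&Y_i\text{ if }Z_i=1\\\hline
(1,2)&(2,1)&(0,-2)&(0,0)&(2,-1)\\
(1,\infty)&(-2,1)&(0,0)&(0,0)&(-2,1)
\end{array}
\]
For the second, reverse the signs of all effects and outcomes. The data with $Z_i=0$ are unchanged. With $Z_i=1$, both groups have $S_i=1$ and they exchange outcome paths.
\end{proof}

Padding these observed outcome paths with zeros gives the same conclusion for any horizon $\tau\ge1$ and any panel length, with all effects bounded by $2$ in absolute value.

\subsection{Partial identification of dynamic LATEs}

What the data in the example conceal is which outcome path under $Z_i=1$ goes with which starting date under $Z_i=0$. This limits how bad the ambiguity can be. Under immediate compliance and $FS_1>0$, the following are identified by the argument of \citet{ir}: the quantile function $F^{-1}$ of $Y_{i,1}(1)$ given $C_1$,
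\[
q\coloneqq\Pb(S_i(0)=2\mid C_1)=\frac{FS_1-FS_2}{FS_1},\quad\text{and}\quad
\mu\coloneqq\E\big[Y_{i,1}(\infty)1\{S_i(0)=2\}\mid C_1\big].
\]

\begin{proposition}
Under immediate compliance and $FS_1>0$, the sharp bounds are
\[
\frac{RF_2}{FS_1}-\mu+\int_0^qF^{-1}(u)\,du\;\le\;\Delta^1(C_1)\;\le\;\frac{RF_2}{FS_1}-\mu+\int_{1-q}^1F^{-1}(u)\,du.
\]
\end{proposition}
\begin{proof}
By Proposition \ref{sharp}, $\Delta^1(C_1)=RF_2/FS_1-\mu+\E[Y_{i,1}(1)1\{S_i(0)=2\}\mid C_1]$, and the dependence between the two factors in the last term is unrestricted. The extremes assign $S_i(0)=2$ to the lowest or highest fraction $q$ of $Y_{i,1}(1)$.
\end{proof}

These are trimming bounds of the kind in \citet{hm} and \citet{lee}. In the example they equal $[-1,1]$.

\section{$T$-periods setting}\label{sec:T}

Now let $2\le T\le\infty$. Effect paths belong to a space $\X$. It is $\R^T$ when $T$ is finite, and the space of convergent sequences with the supremum norm when $T=\infty$. We assume $\E\|\delta_i\|<\infty$. Outcome paths need not converge.

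Let $B$ be the lag operator, which inserts a zero at the start of a path (and drops the last entry if $T$ is finite). Starting treatment at $s$ adds $B^{s-1}\delta_i$ to the expected outcome path. For a group $g=(s,s')$, define
\[
A_g\coloneqq B^{s-1}-B^{s'-1},\qquad w_g(\beta)\coloneqq\beta^{s-1}-\beta^{s'-1},
\]
with the conventions $B^\infty=0$, $0^0=1$, and $\beta^\infty=0$ (also for $\beta=1$). For $T=\infty$, the present value of a path is
\[
\PV_\beta(\delta)\coloneqq(1-\beta)\sum_{\tau\ge0}\beta^\tau\delta(\tau)\quad\text{if }|\beta|<1,\qquad
\PV_1(\delta)\coloneqq\lim_{\tau\to\infty}\delta(\tau).
\]
For finite $T$ we use only $\PV_0(\delta)=\delta(0)$. Let $\RF\coloneqq(RF_1,RF_2,\dots)$, $\FS\coloneqq(FS_1,FS_2,\dots)$, and $\one\coloneqq(1,1,\dots)$.

\subsection{Decomposition of discounted estimands with $T$ periods}\label{sec:dec}

\begin{proposition}\label{decomp}
The following hold:
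\begin{enumerate}
\item $\RF=\E[A_{G_i}\delta_i]$ and $\FS=\E[A_{G_i}\one]$.
\item Let $n\le T$ be finite, $a_1\ge\dots\ge a_n\ge0$, and $a_t=0$ for $t>n$. Then
\[
\sum_{t\le n}a_tRF_t=\E\Big[\sum_{\tau<n}\big(a_{S_i(1)+\tau}-a_{S_i(0)+\tau}\big)\delta_i(\tau)\Big].
\]
The coefficients have expected total $\sum_ta_tFS_t$ and are nonnegative under monotonicity.
\item Let $T=\infty$ and $\beta\in(-1,1]$. If $\E[w_{G_i}(\beta)]\ne0$, then
\begin{equation}\label{theta}
\theta(\beta)\coloneqq\frac{\PV_\beta(\RF)}{\PV_\beta(\FS)}=\frac{\E[w_{G_i}(\beta)\,\PV_\beta(\delta_i)]}{\E[w_{G_i}(\beta)]}.
\end{equation}
Under monotonicity, the weights are nonnegative for every $\beta\in[0,1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{pf:decomp}.
\end{proof}

Equation \eqref{theta} is a LATE theorem for present values. Each observation is weighted by the discounted treatment time that the instrument gives it. The equation also explains what the recursion of \citet{ft} estimates when homogeneity fails. Their estimand $\Delta^{\mathrm{rec}}$ solves the triangular system $\E[A_{G_i}]\Delta^{\mathrm{rec}}=\RF$.

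\begin{corollary}\label{rec}
Let $T=\infty$. Under immediate compliance and $FS_1>0$,
\[
(1-\beta)\sum_{\tau\ge0}\beta^\tau\Delta^{\mathrm{rec}}(\tau)=\theta(\beta)\qquad\text{for every }\beta\in[0,1).
\]
\end{corollary}
\begin{proof}
See Appendix \ref{pf:decomp}.
\end{proof}

\begin{remark}
With $n$ observed periods, one can regress $\sum_{t\le n}\beta^{t-1}Y_{i,t}$ on $\sum_{t\le n}\beta^{t-1}D_{i,t}$ using $Z_i$ as the instrument, so standard IV inference applies. Suppose monotonicity holds, $FS_1>0$, and $\beta\in[0,1)$. By part (ii), the coefficient $\theta_n(\beta)$ is a convex average of causal effects. If $\|\delta_i\|\le M$, then
\[
|\theta(\beta)-\theta_n(\beta)|=\frac{\big|\sum_{t>n}\beta^{t-1}(RF_t-\theta_n(\beta)FS_t)\big|}{\sum_t\beta^{t-1}FS_t}\le\frac{3M\beta^n}{(1-\beta)FS_1}.
\]
If effects are constant from length $m$ on and nobody starts after period $\bar s$, then $RF_t$ and $FS_t$ are constant from period $\bar s+m$ on. In that case $\bar s+m$ periods determine $\theta(\beta)$ exactly.
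\end{remark}

\subsection{Point identification with $T$ periods}\label{sec:point}

Fix a distribution $p$ of latent groups with finite support $\G$. We let the researcher know $p$, which only strengthens the necessity results. Prior restrictions on effects are described by a closed linear subspace $\X_0\subseteq\X$ and a nonempty convex set $\D$ that is open in $\X_0$. For instance, $\D$ may be a small ball around a reference path.

A \emph{population} is a joint distribution of $G_i$, $\delta_i$, and potential outcomes that satisfies our assumptions, with $G_i\sim p$ and $\delta_i\in\D$. Two populations are \emph{equivalent} if they give the same distribution of $(S_i,Y_{i,1},Y_{i,2},\dots)$ at each value of $Z_i$.

A \emph{criterion} is a Borel set $K\subseteq\D$ other than $\emptyset$ and $\D$, such as the set of paths with a positive effect after ten years. It is \emph{decidable} if no population with $\delta_i\in K$ almost surely is equivalent to one with $\delta_i\notin K$ almost surely. This is a minimal requirement: the data need only distinguish ``true of everyone'' from ``true of no one''. A nonzero continuous linear functional $\ell$ on $\X_0$ \emph{cuts out} $K$ if, for some $k$, we have $\ell\ge k$ on $K$ and $\ell\le k$ on $\D\setminus K$.

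Link two groups in $\G$ when they have the same first entry or the same second entry, and call the connected components \emph{blocks}. The block of an observation is determined by $(Z_i,S_i)$. We call a nonzero continuous linear functional $\ell$ \emph{averageable} if there are a block $\Hh$ and weights $\omega_g\ge0$, not all zero, such that for all $v_g\in\X_0$,
\begin{equation}\label{avg}
\sum_{g\in\Hh}A_gv_g=0\quad\Longrightarrow\quad\sum_{g\in\Hh}\omega_g\ell(v_g)=0.
\end{equation}

\begin{proposition}\label{general}
For any $T$, $p$, $\X_0$, and $\D$ as above:
\begin{enumerate}
\item If $\ell$ is averageable, then $\sum_{g\in\Hh}\omega_gp_g\E[\ell(\delta_i)\mid G_i=g]$ is a linear function of the reduced forms within $\Hh$. Criteria of the form $\{\ell>k\}$ or $\{\ell\ge k\}$ are decidable.
\item If a criterion $K$ is not cut out by an averageable functional, it is not decidable. The two equivalent populations can be chosen to satisfy exact stationarity and to have finitely many effect paths.
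\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{pf:general}.
\end{proof}

Thus, up to its boundary, any criterion that the whole distribution of the data can always decide is decided by a linear IV estimand with nonnegative weights. It remains to solve \eqref{avg}.

\begin{assumption}[Dynamic Compliance]\label{dyn}
The groups $(1,2)$ and $(1,\infty)$ belong to $\G$, and their block contains every $(s,s')\in\G$ with $s\ne s'$.
\end{assumption}

Under immediate compliance, the block condition is automatic. The assumption then says only that $FS_2<FS_1$ and that the first stage does not fall to zero. Define
\[
\mathcal B\coloneqq\{\beta\in(-1,1]:w_g(\beta)\ge0\text{ for all }g\in\G\}.
\]
A summary $\Phi:\D\to\R$ \emph{obeys a LATE theorem} if some real-valued function of the distribution of the data lies between $\operatorname{ess\,inf}\Phi(\delta_i)$ and $\operatorname{ess\,sup}\Phi(\delta_i)$ in every population. Any identified mean or quantile of $\Phi(\delta_i)$, for any subpopulation, would qualify. The following is our main result.

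\begin{proposition}\label{main}
Let $T=\infty$ and $\X_0=\X$, and suppose Assumption \ref{dyn} holds.
\begin{enumerate}
\item The averageable functionals are exactly the nonzero multiples of $\PV_\beta$ with $\beta\in\mathcal B$. Hence, for any $\D$, every decidable criterion is cut out by such a present value.
\item Let $\D=\X$. A continuous nonconstant $\Phi$ obeys a LATE theorem if, and only if, $\Phi=f\circ\PV_\beta$ for a monotone $f$ and some $\beta\in\mathcal B$. In that case $f(\theta(\beta))$ is a valid estimand.
\end{enumerate}
For finite $T$, both statements hold with $\mathcal B\cap\{0\}$ in place of $\mathcal B$ and $\theta(0)=RF_1/FS_1$.
\end{proposition}
\begin{proof}
See Appendix \ref{pf:main}.
\end{proof}

Under monotonicity $\mathcal B\supseteq[0,1]$, with equality if $(2,\infty)\in\G$. Negative values of $\beta$ give horizons alternating signs and have little economic interest. Monotonicity in all periods is also necessary, since a single group with $s>s'$ removes $(0,1)$ from $\mathcal B$. Note that $\theta(\beta)$ can be computed without knowing $p$.

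The set of averageable functionals is not closed under addition. Under monotonicity the impact and long-run effects each obey a LATE theorem, but their difference does not, because $\theta(0)$ and $\theta(1)$ weight the groups differently.

Present values are also the answer in two designs that Proposition \ref{main} leaves out. In the first, effects settle in finite time, so a short panel suffices. In the second, the control group eventually catches up.

\begin{corollary}\label{variants}
Let $T=\infty$, suppose monotonicity holds, and let $\G^*\coloneqq\{(s,s')\in\G:s\ne s'\}$.
\begin{enumerate}
\item Let $\X_0$ be the paths that are constant from length $m\ge1$ on, and let $\G^*=\{(1,2),(1,\infty),(2,\infty)\}$. The averageable functionals are the nonzero multiples of $\PV_\beta$ with $\beta\in[0,1]$, and the first $m+2$ periods determine $\theta(\beta)$.
\item Let $\X_0=\X$. Suppose the groups in $\G^*$ have finite entries, lie in one block, and include $(1,2)$ and $(1,3)$. The averageable functionals are the nonzero multiples of $\PV_\beta$ with $\beta\in\mathcal B$. With $L_i\coloneqq S_i(0)-S_i(1)$ on $\G^*$ and $L_i\coloneqq0$ otherwise,
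\[
\frac{\sum_tRF_t}{\sum_tFS_t}=\frac{\E[L_i\,\PV_1(\delta_i)]}{\E[L_i]}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{pf:main}.
\end{proof}

In part (ii), an average long-run effect is identified although the long-run first stage is zero.

\subsection{Partial identification with $T$ periods}\label{sec:partial}

Proposition \ref{main} concerns guarantees that hold for every outcome distribution. A particular distribution may still be informative about the dynamic LATEs. Let $T$ be finite and $\D=\R^T$, and drop the assumption that $p$ is known. Let $\G_0$ be the set of groups that the researcher allows. We require only that it exclude first-period defiers, the groups $(s,1)$ with $s>1$.

Let $Q_z$ be the distribution of $(S_i,Y_i)$ given $Z_i=z$. Let $\Pi$ be the set of joint distributions of $(S^1,Y^1)\sim Q_1$ and $(S^0,Y^0)\sim Q_0$ under which, almost surely, $(S^1,S^0)\in\G_0$, the paths $Y^1$ and $Y^0$ agree before period $\min\{S^1,S^0\}$, and they agree throughout if $S^1=S^0$. For $s>1$, the matrix $A_{1,s}=I-B^{s-1}$ is invertible.

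\begin{proposition}\label{sharp}
If $FS_1>0$, the identified set for $\boldsymbol\Delta\coloneqq(\Delta^0(C_1),\dots,\Delta^{T-1}(C_1))'$ is the compact convex set
\begin{equation}\label{idset}
\Big\{\E_\pi\big[A_{1,S^0}^{-1}(Y^1-Y^0)\;\big|\;S^1=1<S^0\big]:\pi\in\Pi\Big\}.
\end{equation}
Suppose $\G_0$ consists of all groups that satisfy immediate compliance. Let $Q_1^c$ be the restriction of $(Q_1-Q_0)/FS_1$ to $\{s=1\}$, and $Q_0^c$ the restriction of $(Q_0-Q_1)/FS_1$ to $\{s>1\}$. Let $q_s$ be the probability of date $s$ under $Q_0^c$. Then the conditional distribution in \eqref{idset} ranges over all couplings of $Q_1^c$ and $Q_0^c$. For $u\in\R^T$, the sharp upper bound on $u'\boldsymbol\Delta$ is
\begin{equation}\label{dual}
\inf_{\lambda}\Big\{\sum_sq_s\lambda_s+\int\max_s\big(u'A_{1,s}^{-1}y-\lambda_s\big)\,dQ_1^c(y)\Big\}-\int u'A_{1,s}^{-1}y\,dQ_0^c(s,y),
\end{equation}
where $s$ ranges over the dates with $q_s>0$.
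\end{proposition}
\begin{proof}
See Appendix \ref{pf:sharp}.
\end{proof}

The bounds of \citet{ft} require known limits on treatment effects but not stationarity. Those above require stationarity but only first moments. Computing \eqref{dual} is a convex problem in at most $T$ variables. The next corollary shows that failure of point identification is not confined to special outcome distributions.

\begin{corollary}\label{iff}
In the immediate-compliance case of Proposition \ref{sharp}, suppose the outcome path under $Q_1^c$ is not confined to an affine hyperplane. Then $\Delta^\tau(C_1)$ is point identified if, and only if, either all first-period compliers have the same $S_i(0)$ or none has $S_i(0)\le\tau+1$.
\end{corollary}
\begin{proof}
See Appendix \ref{pf:sharp}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have characterized what a static instrument can always reveal about dynamic effects that are stationary within compliance groups and unrestricted across them. Under dynamic compliance, the LATE theorem extends to present values, including the impact and long-run effects, and to no other continuous summary apart from their monotone transformations.

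For applied work, this separates two uses of the same estimates. A present-value statement, such as the cumulative earnings cost of a child, does not need homogeneity across compliance groups and comes from a single IV regression. A point estimate of the effect after a given number of years needs further assumptions. Without them, the sharp bounds describe what the data support. Both the present-value formula and the bounds rely on stationarity, which is a substantive restriction when effects vary with age at treatment or with the business cycle.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs of Proposition \ref{decomp} and Corollary \ref{rec}}\label{pf:decomp}

By Assumption \ref{valid}, $RF_t=\E[Y_{i,t}(S_i(1))-Y_{i,t}(S_i(0))]$. Conditional on $(G_i,\delta_i)$, this difference has mean equal to the $t$-th entry of $A_{G_i}\delta_i$. The treatment path of an observation that starts at $s$ is $B^{s-1}\one$. This proves (i). The expectations belong to $\X$ because $\|A_g\|\le2$.

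Part (ii) follows by collecting the coefficient on $\delta_i(\tau)$. For (iii), note that $\PV_\beta$ is continuous and linear, $\PV_\beta(\one)=1$, and $\PV_\beta\circ B=\beta\,\PV_\beta$. Hence
\begin{equation}\label{eigen}
\PV_\beta\circ A_g=w_g(\beta)\,\PV_\beta,
\end{equation}
and applying $\PV_\beta$ to both identities in (i) gives \eqref{theta}.

For the corollary, immediate compliance turns the triangular system into
\[
FS_1\,\Delta^{\mathrm{rec}}(\tau)=RF_{\tau+1}+\sum_{s=2}^{\tau+1}p_{1,s}\,\Delta^{\mathrm{rec}}(\tau+1-s).
\]
Since $\sum_{2\le s\le\infty}p_{1,s}=FS_1$, induction gives $|\Delta^{\mathrm{rec}}(\tau)|\le(\tau+1)\|\RF\|/FS_1$. We may therefore multiply by $(1-\beta)\beta^\tau$ and sum over $\tau$. The claim follows because $FS_1-\sum_{s\ge2}p_{1,s}\beta^{s-1}=\E[w_{G_i}(\beta)]>0$. \qed

\subsection{Proof of Proposition \ref{general}}\label{pf:general}

A \emph{unit} is a triple $(g,\delta,u)$ with $u\in\X$. It represents an observation in group $g$ with potential outcome paths $Y(s)=u+B^{s-1}\delta$. Units satisfy exact stationarity. The first lemma turns equality of reduced forms into equality of entire distributions.

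\begin{lemma}\label{euler}
Let $g_1,\dots,g_n$ be groups, possibly repeated, that form a connected set under the links of Section \ref{sec:point}. Suppose that
\begin{equation}\label{balance}
\sum_{j=1}^nA_{g_j}(\delta_j-\delta_j')=0.
\end{equation}
Then there are $u_j,u_j'\in\X$ such that the uniform distributions on the units $(g_j,\delta_j,u_j)$ and on the units $(g_j,\delta_j',u_j')$ give the same distribution of $(S_i,Y_i)$ at each value of $Z_i$.
\end{lemma}

\begin{proof}
Form a directed multigraph whose vertices $\langle z,s\rangle$ are the pairs of an instrument value and a starting date that occur. For each $j$, with $g_j=(s_j,s_j')$, add two arcs:
\begin{itemize}
\item an arc $j^+$ from $\langle0,s_j'\rangle$ to $\langle1,s_j\rangle$, with displacement $A_{g_j}\delta_j$;
\item an arc $j^-$ in the opposite direction, with displacement $-A_{g_j}\delta_j'$.
\end{itemize}
The graph is connected and each in-degree equals the out-degree. By Euler's theorem, some closed walk uses every arc exactly once. Let $\langle z_k,r_k\rangle$ be its vertex after $k$ steps, and let $y_k$ be the sum of the first $k$ displacements. By \eqref{balance}, $y_{2n}=y_0=0$, so we can index the visits modulo $2n$.

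If $j^+$ leads from visit $k$ to visit $k+1$, set $u_j\coloneqq y_k-B^{s_j'-1}\delta_j$. This unit reports $(r_k,y_k)$ when $Z_i=0$ and $(r_{k+1},y_{k+1})$ when $Z_i=1$. If $j^-$ leads from visit $k$ to visit $k+1$, set $u_j'\coloneqq y_{k+1}-B^{s_j'-1}\delta_j'$. This unit reports $(r_{k+1},y_{k+1})$ when $Z_i=0$ and $(r_k,y_k)$ when $Z_i=1$.

The two kinds of arcs alternate, so each visit is an endpoint of exactly one arc of each kind. For both sets of units, the data given $Z_i=z$ are therefore uniform on the list of $(r_k,y_k)$ with $z_k=z$.
\end{proof}

Call a set \emph{$\mathbb Q$-convex} if it is closed under convex combinations with rational coefficients. The next lemma is a standard category and separation argument. Using it to obtain linearity from the absence of balanced finite lists parallels \citet{scott}.

\begin{lemma}\label{half}
If a criterion $K$ and its complement $\D\setminus K$ are both $\mathbb Q$-convex, then some $\ell$ cuts out $K$ at a level $k$, and some $\delta^*\in\D$ has $\ell(\delta^*)=k$.
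\end{lemma}

\begin{proof}
Since $\D$ is open in a Banach space, one of the two sets is nonmeager. Call it $K_1$ and call the other $K_2$. Being Borel, $K_1$ is comeager in some open ball. Let $y$ lie in that ball. Both $K_1$ and $2y-K_1$ are comeager in a small ball centered at $y$, so they intersect. Thus $y$ is a midpoint of two points of $K_1$, and $y\in K_1$. The interior $O$ of $K_1$ is therefore nonempty.

For $y\in K_1$ and rational $r\in(0,1]$, the open set $(1-r)y+rO$ lies in $K_1$, and hence in $O$. It follows that $K_1\subseteq\overline O$ and that $O$ is $\mathbb Q$-convex. Being open, $O$ is convex. The closure of $K_2$ is convex and disjoint from $O$. By the Hahn--Banach theorem, there are a continuous linear $\ell$ and a number $k$ with $\ell>k$ on $O$ and $\ell\le k$ on $K_2$. Then $\ell\ne0$ and $\ell\ge k$ on $K_1$. Change signs if $K=K_2$. A segment from $K$ to $\D\setminus K$ contains the required $\delta^*$.
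\end{proof}

\noindent\emph{Part (i).} The event $G_i\in\Hh$ is observed and is independent of $Z_i$. As in Proposition \ref{decomp}, the reduced form for the outcome $Y_i1\{G_i\in\Hh\}$ is $\sum_{g\in\Hh}A_gv_g$, where $v_g\coloneqq p_g\E[\delta_i\mid G_i=g]\in\X_0$. By \eqref{avg}, $\sum_g\omega_g\ell(v_g)$ is a well-defined linear function of this reduced form. It exceeds $k\sum_g\omega_gp_g$ if $\ell(\delta_i)>k$ almost surely, and does not if $\ell(\delta_i)\le k$ almost surely. So $\{\ell>k\}$ is decidable. The case $\{\ell\ge k\}$ is symmetric.

\medskip
\noindent\emph{Part (ii).} Equivalence is preserved under mixing. Moreover, $p$ is a finite mixture of rational probability vectors $\rho$, each having exactly one block $\Hh$ as its support. By Lemma \ref{euler}, it suffices to find, for each such $\rho$, a list $(g_j,\delta_j,\delta_j')$ with group frequencies $\rho$ that satisfies \eqref{balance}, with $\delta_j\in K$ and $\delta_j'\in\D\setminus K$. Choose $N$ such that every $N\rho_g$ is an integer.

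\emph{Case 1: $K$ or $\D\setminus K$ is not $\mathbb Q$-convex.} Because $\D$ is convex, a rational convex combination of points of one set lies in the other. Clearing denominators gives $a_1,\dots,a_r\in K$ and $b_1,\dots,b_r\in\D\setminus K$ with $\sum_ha_h=\sum_hb_h$. Include $N\rho_g$ copies of $(g,a_h,b_h)$ for each $g\in\Hh$ and each $h$. Then \eqref{balance} holds group by group.

\emph{Case 2: both sets are $\mathbb Q$-convex.} Take $\ell$, $k$, and $\delta^*$ from Lemma \ref{half}. By hypothesis, $\ell$ is not averageable. Consider the subspace
\[
\Big\{(\ell(v_g))_{g\in\Hh}:v_g\in\X_0,\ \textstyle\sum_gA_gv_g=0\Big\}\subseteq\R^{\Hh}.
\]
By Gordan's theorem, a subspace either contains a strictly positive vector or is orthogonal to a nonzero nonnegative vector. The second alternative is \eqref{avg}. Hence there are $v_g\in\X_0$ with
\begin{equation}\label{gordan}
\sum_{g\in\Hh}A_gv_g=0\qquad\text{and}\qquad\ell(v_g)>0\ \text{ for all }g\in\Hh.
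\end{equation}
Include $N\rho_g$ copies of $(g,\ \delta^*+\varepsilon v_g/\rho_g,\ \delta^*-\varepsilon v_g/\rho_g)$ for each $g$. For small $\varepsilon>0$, both paths lie in $\D$. The first has $\ell>k$, so it is in $K$. The second has $\ell<k$, so it is not. The sum in \eqref{balance} equals $2\varepsilon N\sum_gA_gv_g=0$. \qed

\subsection{Proofs of Proposition \ref{main} and Corollary \ref{variants}}\label{pf:main}

\noindent\emph{Proposition \ref{main}(i).} If $\beta\in\mathcal B$, then \eqref{eigen} gives \eqref{avg} with $\omega_g=w_g(\beta)$. These weights are not all zero because $w_{1,\infty}(\beta)=1$. For finite $T$, \eqref{eigen} still holds at $\beta=0$.

Conversely, let $\ell$ satisfy \eqref{avg}. A group $(s,s)$ has $A_g=0$, so its weight must be zero. Thus $\Hh$ is the block in Assumption \ref{dyn}. Since $A_{1,\infty}=I$, for any other $g\in\Hh$ and any $v$ we may take $v_g=v$, $v_{1,\infty}=-A_gv$, and zero elsewhere. This gives
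\begin{equation}\label{common}
\omega_g\,\ell=\omega_{1,\infty}\,\ell\circ A_g\qquad\text{for all }g\in\Hh.
\end{equation}
If $\omega_{1,\infty}$ were zero, all weights would be. So we normalize it to one. Taking $g=(1,2)$, for which $A_g=I-B$, yields $\ell\circ B=\beta\ell$ with $\beta\coloneqq1-\omega_{1,2}$. Hence
\[
\ell(B^j\one)=\beta^j\ell(\one)\qquad\text{for all }j\ge0.
\]
The paths $B^j\one$ span a dense subspace of $\X$, so $\ell(\one)\ne0$.

If $T$ is finite, $B^T=0$ forces $\beta=0$. If $T=\infty$, the coordinate vectors $e_j=B^j\one-B^{j+1}\one$ satisfy
\[
|\ell(\one)|\sum_{j\ge0}|1-\beta|\,|\beta|^j=\sum_{j\ge0}|\ell(e_j)|\le\|\ell\|<\infty,
\]
which forces $\beta\in(-1,1]$. In both cases $\ell$ and $\ell(\one)\PV_\beta$ agree on every $B^j\one$, so they are equal. Comparing \eqref{eigen} and \eqref{common} gives $w_g(\beta)=\omega_g\ge0$ on $\Hh$. Outside $\Hh$, $w_g(\beta)=0$. Thus $\beta\in\mathcal B$. The statement about criteria follows from Proposition \ref{general}(ii).

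\medskip
\noindent\emph{Proposition \ref{main}(ii).} For $\beta\in\mathcal B$, $\theta(\beta)$ is a convex average of $\PV_\beta(\delta_i)$. The events $\PV_\beta(\delta_i)\le\theta(\beta)$ and $\PV_\beta(\delta_i)\ge\theta(\beta)$ thus both have positive probability, so $f(\theta(\beta))$ is valid.

Conversely, suppose $\Phi$ obeys a LATE theorem. Consider any $c$ for which $K_c\coloneqq\{\Phi>c\}$ is neither empty nor all of $\X$. Suppose no averageable functional cuts out $K_c$, and take the two populations in Proposition \ref{general}(ii). The first has finitely many effect paths, so the estimand exceeds $c$ there. In the second it is at most $c$. This contradicts equivalence.

As $K_c$ is open, it follows that $K_c=\{\ell_c>k_c\}$ with $\ell_c$ averageable. These half-spaces are nested. A linear functional that is bounded below on $\{\ell_c>k_c\}$ vanishes on the kernel of $\ell_c$ and is a nonnegative multiple of $\ell_c$. We may therefore use a single $\ell$ for every $c$. If $\Phi(\delta)>\Phi(\delta')$, the choice $c=\Phi(\delta')$ gives $\ell(\delta)>\ell(\delta')$. Hence $\Phi$ is a nondecreasing function of $\ell$, and part (i) completes the proof.

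\medskip
\noindent\emph{Corollary \ref{variants}(i).} Sufficiency follows from \eqref{eigen}. By Proposition \ref{decomp}(i), $RF_t$ and $FS_t$ are constant for $t\ge m+2$. For necessity, the three operators are $A_{1,2}=I-B$, $A_{2,\infty}=B$, and $A_{1,\infty}=I$. Applying \eqref{avg} to $(v_{1,2},v_{2,\infty},v_{1,\infty})=(v,v,-v)$ gives $\omega_{1,\infty}=\omega_{1,2}+\omega_{2,\infty}>0$. So $\beta\coloneqq\omega_{2,\infty}/\omega_{1,\infty}\in[0,1]$. Applying it to $(0,B^j\one,-B^{j+1}\one)$ gives $\ell(B^{j+1}\one)=\beta\ell(B^j\one)$ for $j<m$. Since $\one,\dots,B^m\one$ is a basis of $\X_0$, we get $\ell=\ell(\one)\PV_\beta$.

\medskip
\noindent\emph{Corollary \ref{variants}(ii).} Write $A_g=(I-B)R_g$, where $R_g\coloneqq\sum_{j=s}^{s'-1}B^{j-1}$ for $g=(s,s')\in\G^*$ and $R_g\coloneqq0$ otherwise. Since $I-B$ is injective, we may replace $A_g$ by $R_g$ in \eqref{avg}. Now $R_{1,2}=I$ and $R_{1,3}=I+B$. The argument for \eqref{common}, with $(1,2)$ in place of $(1,\infty)$, gives $\ell\circ B=\beta\ell$ for some real $\beta$. As before, $\beta\in(-1,1]$ and $\ell=\ell(\one)\PV_\beta$. The weights are then proportional to $\sum_{j=s}^{s'-1}\beta^{j-1}$, and these weights do satisfy \eqref{avg}. They equal $w_g(\beta)/(1-\beta)$ for $\beta<1$ and $s'-s$ for $\beta=1$, so they are nonnegative exactly when $\beta\in\mathcal B$. Finally, the sequences of partial sums of $\RF$ and $\FS$ are $\E[R_{G_i}\delta_i]$ and $\E[R_{G_i}\one]$. Applying $\PV_1$ gives the displayed formula. \qed

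\subsection{Proofs of Proposition \ref{sharp} and Corollary \ref{iff}}\label{pf:sharp}

Given a population that generates the data, let $\pi$ be the joint distribution of $S^z=S_i(z)$ and $Y^z=Y_i(S_i(z))$ for $z=0,1$. Then $\pi\in\Pi$ and $\E[Y^1-Y^0\mid G_i]=A_{G_i}\E[\delta_i\mid G_i]$. Inverting $A_{G_i}$ on $C_1$ shows that $\boldsymbol\Delta$ belongs to \eqref{idset}.

Conversely, take $\pi\in\Pi$ and set $G\coloneqq(S^1,S^0)$. For $s\ne s'$, the range of $A_{s,s'}$ consists of all paths that vanish before period $\min\{s,s'\}$. For $s=s'$ it is $\{0\}$. So $Y^1-Y^0$ lies in the range of $A_G$. Using the Moore--Penrose inverse, set
\[
\delta\coloneqq A_G^+(Y^1-Y^0),\qquad u\coloneqq Y^0-B^{S^0-1}\delta.
\]
The units $(G,\delta,u)$, drawn independently of $Z_i$, are integrable and reproduce $Q_0$ and $Q_1$. They attain the point of \eqref{idset} that corresponds to $\pi$.

The set $\Pi$ is convex. It is weakly compact, because it consists of the couplings of two fixed distributions that are concentrated on a closed set. The conditioning event in \eqref{idset} has probability $FS_1$ under every $\pi\in\Pi$. The integrand is continuous and bounded by a multiple of $\|Y^1\|+\|Y^0\|$, which is uniformly integrable over $\Pi$. Hence \eqref{idset} is a continuous affine image of $\Pi$, and is compact and convex.

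Under immediate compliance, $(S^1,Y^1)=(S^0,Y^0)$ whenever $S^0=1$ or $S^1>1$. These two parts of $\pi$ are determined by $Q_0$ on $\{s=1\}$ and by $Q_1$ on $\{s>1\}$. The remainder has marginals $FS_1Q_1^c$ and $FS_1Q_0^c$, and no constraint in the definition of $\Pi$ restricts it further.

We now use Kantorovich duality \citep[Theorem 5.10]{villani}. If $c(s,y)$ is continuous and $|c|$ is bounded by a sum of continuous integrable functions of $s$ and of $y$, then the maximum of $\E[c(S,Y)]$ over couplings is the infimum of $\E[\lambda_S]+\E[\psi(Y)]$ subject to $\lambda_s+\psi(y)\ge c(s,y)$. With $c(s,y)=u'A_{1,s}^{-1}y$ and the smallest feasible $\psi$, this gives \eqref{dual}.

For the corollary, let $u$ select horizon $\tau$. Then
\[
c(s,y)=y_{\tau+1}+y_{\tau+1-(s-1)}+y_{\tau+1-2(s-1)}+\cdots,
\]
where terms with index below one are zero. For $s<s'$, the functions $c(s,\cdot)$ and $c(s',\cdot)$ coincide exactly when $s>\tau+1$. Under either condition in the corollary, $c$ does not depend on $s$ on the support of $q$, so every coupling gives the same value.

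Otherwise there are $s,s'$ with $q_s,q_{s'}>0$ such that $d\coloneqq c(s,\cdot)-c(s',\cdot)$ is a nonzero linear function. By assumption, $d$ is nonconstant under $Q_1^c$. Choose a bounded $\phi$ with $\int\phi\,dQ_1^c=0$ and $\int\phi d\,dQ_1^c\ne0$. Starting from independence, change the conditional probabilities of $s$ and $s'$ given $Y^1=y$ to $q_s+\varepsilon\phi(y)$ and $q_{s'}-\varepsilon\phi(y)$, and draw $Y^0$ given $S^0$ according to $Q_0^c$. For small $\varepsilon\ne0$ this is a coupling that gives a different value of $\Delta^\tau(C_1)$. \qed

\section{Point identification with a multivalued instrument}\label{app:multi}

Let $Z_i$ take each of the values $0,\dots,J$ with positive probability. A group is now a function $g$ that gives the starting date $g(z)$ at each value. The definitions of populations, equivalence, and decidability carry over.

\begin{proposition}
Let $T=\infty$ and $\X_0=\X$. Let $\mathcal S$ be a finite set of dates containing $1$, $2$, and $\infty$. Suppose that every $g\in\G$ is a nonincreasing function with values in $\mathcal S$, and that $\G$ contains every such function with at most two distinct values. Then every decidable criterion is cut out by a nonzero multiple of $\PV_\beta$ for some $\beta\in[0,1]$. If $\D=\X$, a continuous summary obeys a LATE theorem if, and only if, it is a monotone function of such a present value.
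\end{proposition}

\begin{proof}
Sufficiency follows from Proposition \ref{decomp} applied to the instrument values $0$ and $J$. For necessity, let $K$ be a criterion that is not cut out in the stated way. We construct two equivalent populations with finitely many effect paths, all in $K$ for the first and none in $K$ for the second. The claim about summaries then follows as in Appendix \ref{pf:main}. By mixing, we may assume that $p$ is rational. For $z=1,\dots,J$, put $A_{g,z}\coloneqq B^{g(z)-1}-B^{g(z-1)-1}$.

\medskip
\noindent\emph{Step 1: matching reduced forms.} We find finite sets $F^+\subseteq K$ and $F^-\subseteq\D\setminus K$, and a list $(g_j,\delta_j,\delta_j')_{j\le n}$ with group frequencies $p$, such that
\begin{equation}\label{balanceJ}
\sum_jA_{g_j,z}(\delta_j-\delta_j')=0\qquad\text{for }z=1,\dots,J,
\end{equation}
the pairs $(g_j,\delta_j)$ take exactly the values in $\G\times F^+$, and the pairs $(g_j,\delta_j')$ take exactly the values in $\G\times F^-$.

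If $K$ or its complement is not $\mathbb Q$-convex, the list in Case 1 of Appendix \ref{pf:general} works. Otherwise, take $\ell$ and $\delta^*$ from Lemma \ref{half}. By Proposition \ref{main}(i), $\ell$ is not averageable in the binary design with groups $(1,2)$, $(2,\infty)$, and $(1,\infty)$. So \eqref{gordan} gives paths $x_1,x_2,x_3$, each with $\ell>0$, such that $(I-B)x_1+Bx_2+x_3=0$.

For each $z$, consider the three groups that change value only between $z-1$ and $z$ and have $(g(z),g(z-1))$ equal to $(1,2)$, $(2,\infty)$, and $(1,\infty)$. Let $\G'$ be the set of groups that are not of this form for any $z$. Set $v_g\coloneqq\kappa x_1$ on $\G'$. For the three groups at $z$, let $v_g$ be, respectively,
\[
x_1,\qquad x_2,\qquad x_3-\kappa\sum_{h\in\G'}A_{h,z}x_1.
\]
Then $\sum_gA_{g,z}v_g=0$ for every $z$. For small $\kappa>0$, $\ell(v_g)>0$ for every $g$.

Let $\bar v$ be the simple average of the paths $v_g/p_g$, and set $r_g\coloneqq(v_g/p_g-\eta\bar v)/(1-\eta)$. Choose a rational $\eta\in(0,1)$ small enough that all $\ell(r_g)>0$. Let $F^\pm\coloneqq\{\delta^*\pm\varepsilon r_h:h\in\G\}$ with $\varepsilon>0$ small. Within group $g$, give the pair $(\delta^*+\varepsilon r_h,\delta^*-\varepsilon r_h)$ frequency $(1-\eta)1\{h=g\}+\eta/|\G|$. These frequencies are positive and rational, and the mean of $\delta_j-\delta_j'$ in group $g$ is $2\varepsilon v_g/p_g$. So \eqref{balanceJ} holds.

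\medskip
\noindent\emph{Step 2: matching distributions with a signed measure.} Write $[g,\delta,u]$ for the point mass at a unit. Call a signed measure on units \emph{null} if, for each instrument value $z$, its image under $(g,\delta,u)\mapsto(g(z),u+B^{g(z)-1}\delta)$ is zero.

Let $g^z$ be the group equal to $g(z-1)$ at values below $z$ and to $g(z)$ at the others. Let $\bar g^z$ be the group constantly equal to $g(z)$. Both belong to $\G$. The measure
\[
N(g,\delta)\coloneqq[g,\delta,0]-\sum_{z=1}^J[g^z,\delta,0]+\sum_{z=1}^{J-1}[\bar g^z,\delta,0]
\]
is null. Indeed, at instrument value $x$, the dates $g^1(x),\dots,g^J(x)$ are $g(1),\dots,g(J-1)$ together with one further copy of $g(x)$.

For each $z$, the binary groups $(g_j(z),g_j(z-1))$ comprise all pairs $s\le s'$ in $\mathcal S$, which form a connected set. By \eqref{balanceJ} and Lemma \ref{euler}, there is a null measure of the form
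\[
\nu_z\coloneqq\sum_j\big([g_j^z,\delta_j,u_{j,z}]-[g_j^z,\delta_j',u_{j,z}']\big).
\]
The measure
\[
\bar\nu_z\coloneqq\sum_j\big([\bar g_j^z,\delta_j,-B^{g_j(z)-1}\delta_j]-[\bar g_j^z,\delta_j',-B^{g_j(z)-1}\delta_j']\big)
\]
is also null, since all its units report the zero outcome path. Hence
\[
\nu\coloneqq\sum_j\big(N(g_j,\delta_j)-N(g_j,\delta_j')\big)+\sum_{z=1}^J\nu_z-\sum_{z=1}^{J-1}\bar\nu_z
\]
is null and has finite support. Its marginal on $(g,\delta)$ is $m\coloneqq\sum_j([g_j,\delta_j]-[g_j,\delta_j'])$. By Step 1, $m$ is strictly positive on $\G\times F^+$ and strictly negative on $\G\times F^-$. Every atom of $\nu$ has its $(g,\delta)$ in one of these two sets.

\medskip
\noindent\emph{Step 3: obtaining populations.} Let $V\subset\X$ be a nonzero finite-dimensional subspace containing the third coordinate of every atom of $\nu$. Convolve that coordinate with the probability density $\varphi(u)\propto e^{-\gamma\|u\|}$ on $V$. The resulting measure is still null and still has marginal $m$.

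At each $(g,\delta)$, its density is a finite sum $\sum_kc_k\varphi(u-u_k)$ with $\sum_kc_k=m(g,\delta)\ne0$. As $\gamma\downarrow0$, $\varphi(u-u_k)/\varphi(u)\to1$ uniformly in $u$. For small $\gamma$, the density therefore has the sign of $m(g,\delta)$ everywhere. The positive and negative parts of the measure, divided by $n$, are then two populations with group distribution $p$ and integrable outcomes. Their effect paths lie in $F^+$ and $F^-$, respectively. They are equivalent because their difference is null.
\end{proof}

\end{document}
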